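\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\posN}{\mathsf{pos}\text{-}\mathsf{N}}
\newcommand{\statN}{\mathsf{stat}\text{-}\mathsf{N}}
\newcommand{\statBN}{\mathsf{stat}\text{-}\mathsf{BN}}
\newcommand{\statFA}{\mathsf{stat}\text{-}\mathsf{FA}}
\newcommand{\ubFA}{\mathsf{ub}\text{-}\mathsf{FA}}
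\newcommand{\NS}{\mathrm{NS}}
\newcommand{\ccc}{\mathrm{c.c.c.}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cat}{{}^\smallfrown}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}

\title{Martin's axiom implies $\MA^{++}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\MA_{\omega_1}$ implies $\MA^{++}_{\omega_1}$: given a c.c.c.\ forcing, $\omega_1$ many dense sets and $\omega_1$ many names for stationary subsets of $\omega_1$, a single filter meets the dense sets and interprets all the names as stationary sets. This answers a question of Baumgartner from 1984. The implication holds at every uncountable cardinal $\kappa$, and for arbitrary $\sigma$-ideals in place of the nonstationary ideal. As consequences, $\MA_\kappa$ is equivalent to each of the following:
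\begin{itemize}
\item $\Sigma_1$-absoluteness of $(H_{\kappa^+},\in,I)$ under c.c.c.\ forcing, for all $\sigma$-ideals $I$ on $\kappa$.
\item A Baire category theorem for sets whose countable subsets are nowhere dense.
\end{itemize}
The proof rests on a combinatorial theorem for cardinals below $\pp$. We show that this bound is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the \emph{plus versions} of Martin's axiom, introduced by Baumgartner in \cite[Section 8]{Baumgartner}. For a forcing $\PP$, a cardinal $\kappa$ of uncountable cofinality and a cardinal $\lambda\leq\kappa$, the axiom $\FA^{+\lambda}_{\PP,\kappa}$ reads:
\begin{quote}
\emph{``Given $\kappa$ many dense subsets of $\PP$ and $\lambda$ many nice names $\tau_\gamma$ for stationary subsets of $\kappa$, some filter $g\in V$ meets all the dense sets and makes every $\tau_\gamma^g$ stationary.''}
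\end{quote}
One writes $\FA^+$ if $\lambda=1$ and $\FA^{++}$ if $\lambda=\kappa$. For the class of c.c.c.\ forcings, one writes $\MA$ instead of $\FA$.

For stronger forcing axioms, the number of names matters. Beaudoin \cite{Beaudoin} showed that $\PFA^{+\lambda}$, if consistent, does not imply $\PFA^{+\mu}$ for cardinals $\lambda<\mu\leq\omega_1$. Asper\'o and Schindler \cite{AS} derived Woodin's axiom $(*)$ from $\MM^{++}$, while $\MM^{+\omega}$ does not suffice by a result of Larson \cite{Larson}.

For c.c.c.\ forcings, Baumgartner proved that $\MA_{\omega_1}$ implies $\MA^{+n}_{\omega_1}$ for finite $n$, and he asked:

\begin{question}[{\cite[Section 8]{Baumgartner}}]
Is $\MA^{++}_{\omega_1}$ a consequence of $\MA_{\omega_1}$?
\end{question}

Schlicht and Turner restate this problem in their study of name principles \cite[Section 5.1.3]{ST}. They give a proof of the finite case and point out that it does not reach $\omega$ many names. The difficulty is that $\tau^g$ has to meet every club. The club filter on $\omega_1$ has no base of size $\omega_1$, so one cannot simply add a dense set for each club in a base.

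We show that the answer is yes. In fact, the only property of the nonstationary ideal that we need is closure under countable unions. The \emph{positive name principle} $\posN_{\PP,\kappa}$ reads:
\begin{quote}
\emph{``If for each $\gamma<\kappa$, $I_\gamma$ is a $\sigma$-ideal on $\kappa$ and $\tau_\gamma$ is a nice name for an $I_\gamma$-positive set, then some filter $g\in V$ satisfies $\tau_\gamma^g\notin I_\gamma$ for all $\gamma<\kappa$.''}
\end{quote}

\begin{theorem}[see Theorems \ref{thm:classes}, \ref{thm:absoluteness} and \ref{thm:baire}]\label{thm:intro}
For every uncountable cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\MA_\kappa$.
\item $\posN_{\PP,\kappa}$ holds for all c.c.c.\ forcings $\PP$.
\item For every $\sigma$-ideal $I$ on $\kappa$ and every c.c.c.\ extension $V[G]$,
\[(H_{\kappa^+}^V,\in,I)\prec_{\Sigma_1}(H_{\kappa^+}^{V[G]},\in,I^G),\]
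where $I^G$ is the ideal generated by $I$ in $V[G]$.
\item If a nonempty compact Hausdorff c.c.c.\ space of $\pi$-weight at most $\kappa$ is covered by $\kappa$ many sets, then one of these sets has a countable subset which is somewhere dense.
\end{enumerate}
If $\cof(\kappa)>\omega$, then one can add:
\begin{enumerate}\setcounter{enumi}{4}
\item $\MA^{++}_\kappa$.
\end{enumerate}
\end{theorem}

Without the predicate $I$, (3) is the characterisation of $\MA_\kappa$ due to Bagaria \cite{Bagaria} and to Stavi and V\"a\"an\"anen \cite{SV}. Without the word ``countable'', (4) is the usual topological form of $\MA_\kappa$. Figure \ref{figure} compares the proper and the c.c.c.\ hierarchies.

\begin{figure}[H]
\[\xymatrix@C=4em@R=2em{
\PFA^{++}\ar[r]\ar[d] & \PFA^{+\omega}\ar[r]\ar[d] & \PFA^{+n}\ar[r]\ar[d] & \PFA\ar[d]\\
\MA^{++}_{\omega_1}\ar@{<->}[r]^{\ref{thm:classes}} & \MA^{+\omega}_{\omega_1}\ar@{<->}[r]^{\ref{thm:classes}} & \MA^{+n}_{\omega_1}\ar@{<->}[r] & \MA_{\omega_1}
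}\]
\caption{The plus hierarchies, where $1\leq n<\omega$. No arrow in the top row reverses.}
\label{figure}
\end{figure}

The standard fragments of Martin's axiom behave in the same way.

\begin{theorem}[see Theorem \ref{thm:classes}]\label{thm:introfragments}
Let $\Gamma$ be the class of $\sigma$-centred, $\sigma$-linked, precaliber $\omega_1$, Knaster or productively c.c.c.\ forcings. Then $\FA_{\Gamma,\kappa}$ is equivalent to $\posN_{\Gamma,\kappa}$. If $\cof(\kappa)>\omega$, it is also equivalent to $\FA^{++}_{\Gamma,\kappa}$.
\end{theorem}

For $\sigma$-centred forcings, the case of a single name was raised in \cite[Section 5.1.3]{ST}. The next example illustrates the use of arbitrary $\sigma$-ideals.

\begin{example}
Suppose that $\omega_1\leq\kappa<\pp$ and that $I_\gamma$, for $\gamma<\kappa$, are proper $\sigma$-ideals on $\kappa$ containing all singletons. The forcing of finite partial functions from $\kappa$ to $2$ is $\sigma$-centred. It partitions $\kappa$ into two sets, each of which meets every infinite ground model subset of $\kappa$ and is therefore $I_\gamma$-positive for all $\gamma$. The positive name principle now gives two disjoint sets in $V$ that are positive for all $I_\gamma$. Under $\MA_{\omega_1}$ and for $\kappa=\omega_1$, this is Taylor's theorem on Ulam's problem \cite{Taylor1,Taylor2}.
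\end{example}

The appearance of $\pp$ is unavoidable as soon as there are infinitely many names.

\begin{theorem}[see Theorem \ref{thm:optimal}]
$\pp$ is the least regular uncountable $\kappa$ for which some $\sigma$-centred forcing has countably many names for stationary subsets of $\kappa$ that no filter simultaneously interprets as stationary.
\end{theorem}

We also settle three further questions from \cite{ST} by short arguments. The $1$-bounded stationary name principle for c.c.c.\ forcings implies $\MA_{\omega_1}$ (Proposition \ref{prop:bounded}). The forcing axiom for random forcing implies its stationary name principle (Proposition \ref{prop:random}). Finally, the unbounded forcing axiom need not imply the stationary one (Proposition \ref{prop:separation}).

\medskip
Section \ref{sec:definitions} fixes notation. Section \ref{sec:families} contains the combinatorial core of the paper, and Section \ref{sec:main} derives Theorems \ref{thm:intro} and \ref{thm:introfragments} from it. Section \ref{sec:specific} treats particular forcings and shows the limits of these theorems.

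\section{Some definitions}\label{sec:definitions}

Throughout, $\kappa$ is an uncountable cardinal. Forcings have a largest element $1$, and $\PP_q$ denotes the part of $\PP$ below $q$. Filters are nonempty, upwards closed and downwards directed. ``Almost all'' means all but finitely many.

\subsection{Forcing axioms}

$\FA_{\PP,\kappa}$ states that any $\kappa$ many dense subsets of $\PP$ are met by a single filter. Replacing the subscript $\PP$ in an axiom by a class $\Gamma$ means that the axiom holds for all $\PP\in\Gamma$.

A subset of $\PP$ is \emph{centred} if each of its finite subsets has a lower bound in $\PP$.

\begin{definition}
$\PP$ is \emph{$\kappa$-locally $\sigma$-centred} if each subset of $\PP$ of size at most $\kappa$ is a countable union of centred sets.
\end{definition}

Such a forcing is c.c.c., since $\kappa$ is uncountable.

Recall that $\pp$ is the least size of a family of subsets of $\omega$ whose finite intersections are infinite, but which has no infinite pseudo-intersection. We use the following standard facts (see \cite{Blass,Jech}).
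\begin{itemize}
\item[(F1)] $\pp\leq\mathfrak b$. So if $\kappa<\pp$, then for any $\kappa$ many functions from a countable set to $\omega$, some function dominates each of them at almost all arguments.
\item[(F2)] $\pp\leq\mathrm{cov}(\mathcal M)$. So if $\kappa<\pp$, then $\FA_{\PP,\kappa}$ holds for all countable $\PP$.
\item[(F3)] $\FA_{\sigma\text{-centred},\kappa}$ implies $\kappa<\pp$.
\item[(F4)] Under $\MA_{\omega_1}$, finite support products of c.c.c.\ forcings are c.c.c.
\item[(F5)] If $\cof(\kappa)>\omega$, then every club subset of $\kappa$ in a c.c.c.\ extension contains a ground model club.
\end{itemize}

\subsection{Name principles}

A \emph{$\sigma$-ideal} on a set $E$ is a nonempty family $I\subseteq\mathcal P(E)$ closed under subsets and countable unions. It need not contain the singletons. In a generic extension $V[G]$, we let
\[I^G=\{A\subseteq E\mid \exists B\in I\ A\subseteq B\}.\]

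A \emph{rank $1$ name} for a subset of $\kappa$ is a set $\tau$ of pairs $(\check\alpha,p)$ with $\alpha<\kappa$ and $p\in\PP$. Nice names are of this form. For an arbitrary set $A\subseteq\PP$, let
\[\tau^A=\{\alpha<\kappa\mid\exists p\in A\ (\check\alpha,p)\in\tau\}.\]
For filters this is the usual interpretation. The map $A\mapsto\tau^A$ commutes with unions. We call $\tau$ \emph{$I$-positive} if $1\Vdash\tau\not\subseteq\check B$ for every $B\in I$.

\begin{definition}
$\posN_{\PP,\kappa}$ is the statement:
\begin{quote}
``If $\langle I_\gamma\mid\gamma<\kappa\rangle$ are $\sigma$-ideals on $\kappa$ and each $\tau_\gamma$ is an $I_\gamma$-positive rank $1$ name, then there is a filter $g$ on $\PP$ with $\tau_\gamma^g\notin I_\gamma$ for all $\gamma<\kappa$.''
\end{quote}
\end{definition}

We allow all rank $1$ names in $\FA^{+\lambda}_{\PP,\kappa}$ as well.

\begin{lemma}\label{lem:easy}
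$\posN_{\PP,\kappa}$ implies $\FA_{\PP,\kappa}$. If $\cof(\kappa)>\omega$, it implies $\FA^{++}_{\PP,\kappa}$.
\end{lemma}
\begin{proof}
If $D$ is predense, then $\tau=\{(\check0,p)\mid p\in D\}$ is positive for the $\sigma$-ideal $\{\emptyset\}$, and $\tau^g\neq\emptyset$ says that $g$ meets $D$. A name for a stationary subset of $\kappa$ is positive for the nonstationary ideal $\NS_\kappa$ of $V$, since ground model clubs remain clubs. Apply $\posN_{\PP,\kappa}$ to the names of both kinds together.
\end{proof}

\section{Results for countable families}\label{sec:families}

In this section, $E$ is a set and $\C$ is a nonempty countable family of subsets of $E$. In the applications, $E$ will be a set of conditions and $\C$ will consist of centred sets.

\begin{definition}\
\begin{enumerate}
\item A finite set $u\subseteq E$ is \emph{covered} if $u\subseteq c$ for some $c\in\C$.
\item A set $x\subseteq E$ is \emph{finitely covered} if all its finite subsets are covered.
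\item A $\sigma$-ideal $I$ on $E$ is \emph{thin} (for $\C$) if every covered finite set is contained in some $c\in\C\setminus I$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:core}
Suppose that $|E|\leq\kappa<\pp$ and that $I_\gamma$ is a thin $\sigma$-ideal on $E$ for each $\gamma<\kappa$. Then there is a finitely covered set $x\subseteq E$ with $x\notin I_\gamma$ for all $\gamma<\kappa$.
\end{theorem}

We begin with finitely many ideals. Here no assumption on cardinals is needed and $x$ can be found in $\C$. This is an abstract form of Baumgartner's finite case.

\begin{lemma}\label{lem:finite}
If $I_0,\dots,I_{n-1}$ are thin $\sigma$-ideals, then every covered finite set $u$ is contained in some $c\in\C$ with $c\notin I_j$ for all $j<n$.
\end{lemma}
\begin{proof}
Since $\C$ is countable, $Z_j=\bigcup(\C\cap I_j)$ belongs to $I_j$. We define covered finite sets $u=u_0\subseteq\dots\subseteq u_n$. Given $u_j$, take $b\in\C\setminus I_j$ with $u_j\subseteq b$, pick $e_j\in b\setminus Z_j$ and let $u_{j+1}=u_j\cup\{e_j\}$. Now take $c\in\C$ with $u_n\subseteq c$. For each $j<n$ we have $c\not\subseteq Z_j$, and hence $c\notin I_j$.
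\end{proof}

\begin{lemma}\label{lem:sequence}
Under the assumptions of Theorem \ref{thm:core}, for each $c\in\C$ there is a sequence $\langle c(k)\mid k\in\omega\rangle$ in $\C$ such that:
\begin{enumerate}
\item[(a)] For each $e\in c$, we have $e\in c(k)$ for almost all $k$.
\item[(b)] For each $\gamma<\kappa$, we have $c(k)\notin I_\gamma$ for almost all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\langle b_m\mid m\in\omega\rangle$ list $\C$ with each member repeated infinitely often. Consider the sets $\{m\mid e\in b_m\}$ for $e\in c$ and $\{m\mid b_m\notin I_\gamma\}$ for $\gamma<\kappa$. By Lemma \ref{lem:finite}, any finitely many of them have infinite intersection. Since $\kappa<\pp$, they have an infinite pseudo-intersection $\{m_0<m_1<\dots\}$. Let $c(k)=b_{m_k}$.
\end{proof}

We next arrange these sequences in a tree and prune it with a dominating function. This device comes from the usual proof of Bell's theorem \cite{Bell}, the converse of (F3); see \cite[Section 7]{Blass}. It does not suffice to take the limit of the labels along a branch, because a limit of positive sets can lie in the ideal. Instead, we intersect \emph{all} labels above a given node. These intersections increase along branches, and we will see that densely many of them are positive.

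\begin{proof}[Proof of Theorem \ref{thm:core}]
Fix a sequence as in Lemma \ref{lem:sequence} for each $c\in\C$. Define $c_s\in\C$ for $s\in\omega^{<\omega}$ by choosing $c_\emptyset$ arbitrarily and letting $c_{s\cat k}=c_s(k)$.

For each $e\in E$, condition (a) provides a function $f_e\colon\omega^{<\omega}\to\omega$ such that
\begin{equation}\label{eq:persist}
e\in c_s\ \text{ and }\ k\geq f_e(s)\quad\Longrightarrow\quad e\in c_{s\cat k}.
\end{equation}
By (F1), there is some $F\colon\omega^{<\omega}\to\omega$ such that
\[W_e=\{s\in\omega^{<\omega}\mid F(s)<f_e(s)\}\]
is finite for every $e\in E$. Let
\[T=\{t\in\omega^{<\omega}\mid \forall j<|t|\ \ t(j)\geq F(t{\upharpoonright}j)\}.\]
So the immediate successors in $T$ of a node $s\in T$ are the $s\cat k$ with $k\geq F(s)$. For $t\in T$, let
\[d_t=\bigcap\{c_r\mid r\in T,\ t\subseteq r\}.\]
Then $d_t\subseteq c_t$, and $d_s\subseteq d_t$ whenever $s\subseteq t$.

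\begin{claim}\label{claim:cover}
For every $s\in T$, we have $c_s\subseteq\bigcup_{k\geq F(s)}d_{s\cat k}$.
\end{claim}
\begin{proof}
Let $e\in c_s$. Since $W_e$ is finite, there is some $k\geq\max(F(s),f_e(s))$ such that no $r\in W_e$ satisfies $s\cat k\subseteq r$. We show by induction on length that $e\in c_r$ for all $r\in T$ with $s\cat k\subseteq r$.

For $r=s\cat k$, this holds by \eqref{eq:persist}. Suppose that it holds for $r$ and that $r\cat l\in T$. Since $r\notin W_e$, we have $l\geq F(r)\geq f_e(r)$. So $e\in c_{r\cat l}$ by \eqref{eq:persist}. Hence $e\in d_{s\cat k}$.
\end{proof}

We regard $T$ as a countable forcing, ordered by reverse inclusion.

\begin{claim}\label{claim:dense}
For every $\gamma<\kappa$, the set $U_\gamma=\{t\in T\mid d_t\notin I_\gamma\}$ is dense in $T$.
\end{claim}
\begin{proof}
Let $r\in T$. By condition (b), $r$ has an immediate successor $s\in T$ with $c_s\notin I_\gamma$. Since $I_\gamma$ is a $\sigma$-ideal, Claim \ref{claim:cover} yields some $k\geq F(s)$ with $d_{s\cat k}\notin I_\gamma$.
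\end{proof}

By (F2), some filter $h$ on $T$ meets every $U_\gamma$. Let $x=\bigcup_{t\in h}d_t$. Then $x\notin I_\gamma$ for all $\gamma<\kappa$. Since $h$ is a chain, each finite subset of $x$ is contained in a single $d_t$ and hence in $c_t\in\C$. So $x$ is finitely covered.
\end{proof}

\section{A name principle for arbitrary $\sigma$-ideals}\label{sec:main}

\subsection{The main theorems}

The first theorem concerns a single forcing.

\begin{theorem}\label{thm:local}
If $\kappa<\pp$ and $\PP$ is $\kappa$-locally $\sigma$-centred, then $\posN_{\PP,\kappa}$ holds.
\end{theorem}

Let $\PP^{<\omega}$ denote the finite support product of $\omega$ many copies of $\PP$.

\begin{theorem}\label{thm:classes}
Suppose that $\Gamma$ is either
\begin{enumerate}
\item the class of c.c.c.\ forcings, or
\item a class that contains all $\sigma$-centred forcings and is closed under $\PP\mapsto\PP^{<\omega}$.
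\end{enumerate}
Then $\FA_{\Gamma,\kappa}\Longleftrightarrow\posN_{\Gamma,\kappa}$. If $\cof(\kappa)>\omega$, both are equivalent to $\FA^{++}_{\Gamma,\kappa}$. In particular, $\MA_{\omega_1}$ implies $\MA^{++}_{\omega_1}$.
\end{theorem}

All classes listed in Theorem \ref{thm:introfragments} satisfy (2).

\subsection{The proofs}

Call a set $Q\subseteq\PP$ \emph{full} if $1\in Q$ and every finite subset of $Q$ with a lower bound in $\PP$ has one in $Q$. Every subset of $\PP$ of size at most $\kappa$ is contained in a full set of size at most $\kappa$.

\begin{lemma}\label{lem:small}
If $\PP$ is c.c.c.\ and $\tau$ is a rank $1$ name for a subset of $\kappa$, then there is some $\tau'\subseteq\tau$ with $|\tau'|\leq\kappa$ and $1\Vdash\tau'=\tau$.
\end{lemma}
\begin{proof}
For $\alpha<\kappa$, let $A_\alpha=\{p\mid(\check\alpha,p)\in\tau\}$. Take a maximal antichain in the downward closure of $A_\alpha$. For each of its countably many members, choose an element of $A_\alpha$ above it. Every generic filter that meets $A_\alpha$ meets the set $A'_\alpha$ of chosen conditions. Let $\tau'=\{(\check\alpha,p)\mid\alpha<\kappa,\ p\in A'_\alpha\}$.
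\end{proof}

Since $(\tau')^g\subseteq\tau^g$ for all $g$, we may replace $\tau$ by $\tau'$ when looking for a positive interpretation. The next lemma turns positive names into thin ideals.

\begin{lemma}\label{lem:thin}
Suppose that $Q\subseteq\PP$ is full and $\C$ is a countable family of centred subsets of $Q$, each upwards closed in $Q$, with $\bigcup\C=Q$. Suppose that $I$ is a $\sigma$-ideal on $\kappa$ and $\tau$ is an $I$-positive rank $1$ name all of whose conditions lie in $Q$. Then
\[J=\{A\subseteq Q\mid\tau^A\in I\}\]
is a $\sigma$-ideal on $Q$ which is thin for $\C$.
\end{lemma}
\begin{proof}
$J$ is a $\sigma$-ideal because $A\mapsto\tau^A$ commutes with unions. Let $u$ be a covered finite set. It has a lower bound $q\in Q$. Let
\[B=\bigcup\{\tau^c\mid c\in\C,\ q\in c\}.\]
We claim that $q\Vdash\tau\subseteq\check B$. Suppose that $G$ is generic, $q\in G$ and $\alpha\in\tau^G$. Take $p\in G$ with $(\check\alpha,p)\in\tau$. Then $p$ and $q$ are compatible elements of $Q$, so they have a lower bound $r\in Q$. Take $c\in\C$ with $r\in c$. Then $p,q\in c$ and therefore $\alpha\in\tau^c\subseteq B$.

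Since $\tau$ is $I$-positive, it follows that $B\notin I$. As $\C$ is countable, there is some $c\in\C$ with $q\in c$ and $\tau^c\notin I$. Thus $u\subseteq c$ and $c\notin J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $I_\gamma$ and $\tau_\gamma$ be given for $\gamma<\kappa$. By Lemma \ref{lem:small}, we can assume that all conditions in these names lie in a full set $Q$ with $|Q|\leq\kappa$. Write $Q$ as a countable union of centred sets and let $\C$ consist of their upward closures in $Q$. These are still centred. By Lemma \ref{lem:thin}, each
\[J_\gamma=\{A\subseteq Q\mid\tau_\gamma^A\in I_\gamma\}\]
is a thin $\sigma$-ideal.

We add further ideals to ensure directedness. For $p,q\in Q$, let
\begin{align*}
D_{p,q}&=\{r\in Q\mid r\perp p\ \text{ or }\ r\perp q\ \text{ or }\ r\leq p,q\},\\
J_{p,q}&=\{A\subseteq Q\mid A\cap D_{p,q}=\emptyset\}.
\end{align*}
$D_{p,q}$ is dense in $Q$, since $Q$ is full. So any covered finite set $u$ has a lower bound $r\in D_{p,q}$. Any $c\in\C$ with $r\in c$ contains $u$ and meets $D_{p,q}$. Hence the $\sigma$-ideal $J_{p,q}$ is thin.

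Theorem \ref{thm:core} yields a finitely covered set $x\subseteq Q$ that lies in none of the ideals $J_\gamma$ and $J_{p,q}$. In particular, $x$ is nonempty and centred. Given $p,q\in x$, take $r\in x\cap D_{p,q}$. Then $r$ is compatible with both $p$ and $q$, so $r\leq p,q$. Thus the upward closure $g$ of $x$ in $\PP$ is a filter. For all $\gamma<\kappa$ we have $\tau_\gamma^x\subseteq\tau_\gamma^g$ and $\tau_\gamma^x\notin I_\gamma$, so $\tau_\gamma^g\notin I_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
By Lemma \ref{lem:easy}, it suffices to derive $\posN_{\Gamma,\kappa}$ from $\FA_{\Gamma,\kappa}$. Assume the latter. By (F4), case (1) is then an instance of case (2). By (F3), we have $\kappa<\pp$.

It remains to see that each $\PP\in\Gamma$ is $\kappa$-locally $\sigma$-centred. The argument is well known. Let $A\subseteq\PP$ have size at most $\kappa$. For each $p\in A$, the set $\{\vec q\mid\exists n\ q_n\leq p\}$ is dense in $\PP^{<\omega}$. Let $g$ be a filter on $\PP^{<\omega}$ that meets all these sets. Then the sets $\{p\in A\mid\exists\vec q\in g\ q_n\leq p\}$ for $n\in\omega$ are centred and cover $A$. Now apply Theorem \ref{thm:local}.
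\end{proof}

\subsection{Generic absoluteness}

We first show that under $\MA_\kappa$, elementary submodels of size $\kappa$ have generic extensions in $V$ that are correct about all their $\sigma$-ideals.

\begin{lemma}\label{lem:correct}
Assume $\MA_\kappa$. Suppose that $\PP$ is c.c.c., $\theta$ is a sufficiently large regular cardinal and $N\prec H_\theta$ has size $\kappa$, with $\kappa+1\subseteq N$ and $\PP\in N$. Let $\pi\colon N\to\bar N$ be the transitive collapse. Then there is a $\pi(\PP)$-generic filter $h\in V$ over $\bar N$ such that for every $\sigma$-ideal $I\in N$ on $\kappa$ and every $A\subseteq\kappa$ in $\bar N[h]$,
\[A\in I\iff\exists B\in I\cap N\ \ A\subseteq B.\]
\end{lemma}
\begin{proof}
The map $\pi$ fixes the subsets of $\kappa$ in $N$, so $\pi(I)=I\cap N$. We need only consider ideals with $\kappa\notin I$, since otherwise both sides are true.

For each such $I\in N$ and each name $\sigma\in N$ for a subset of $\kappa$, choose a nice name $\tau_{\sigma,I}\in N$ which is forced to equal $\sigma$ if $\sigma\notin I^{\dot G}$, and to equal $\kappa$ otherwise. This name is $I$-positive. It has size at most $\kappa$ by the c.c.c., so all its conditions lie in $N$. Likewise, every maximal antichain in $N$ is a subset of $N$.

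By Theorem \ref{thm:classes} and the proof of Lemma \ref{lem:easy}, there is a filter $g$ that meets all maximal antichains in $N$ and satisfies $\tau_{\sigma,I}^g\notin I$ for all these $\sigma$ and $I$. Let $h=\pi[g\cap N]$. This set is upwards closed, consists of pairwise compatible conditions and meets every maximal antichain of $\pi(\PP)$ in $\bar N$. So it is a generic filter over $\bar N$. Moreover, $\pi(\tau_{\sigma,I})^h=\tau_{\sigma,I}^g$.

Suppose that $A=\pi(\sigma)^h$ is contained in no member of $\pi(I)$. The forcing theorem for $\bar N$ gives $A=\pi(\tau_{\sigma,I})^h$, and hence $A\notin I$. The other direction is immediate.
\end{proof}

In the next theorem, $I$ is a unary predicate. It may occur both positively and negatively, and under bounded quantifiers.

\begin{theorem}\label{thm:absoluteness}
The following are equivalent:
\begin{enumerate}
\item $\MA_\kappa$.
\item $(H_{\kappa^+}^V,\in,I)\prec_{\Sigma_1}(H_{\kappa^+}^{V[G]},\in,I^G)$ for all $\sigma$-ideals $I$ on $\kappa$ and all c.c.c.\ extensions $V[G]$.
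\end{enumerate}
If $\cof(\kappa)>\omega$, then one can add:
\begin{enumerate}\setcounter{enumi}{2}
\item $(H_{\kappa^+},\in,\NS_\kappa)^V\prec_{\Sigma_1}(H_{\kappa^+},\in,\NS_\kappa)^{V[G]}$ for all c.c.c.\ extensions $V[G]$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2): Since $I^G\cap V=I$, $\Sigma_1$-formulas are upwards absolute. Conversely, suppose that $a\in H_{\kappa^+}$, $\varphi$ is $\Sigma_0$ in the extended language and some condition forces $\exists x\,\varphi(x,\check a)$. Passing to the forcing below this condition, we assume that $1$ forces it.

Take $N$ as in Lemma \ref{lem:correct} containing $a$, $I$ and a name for a witness, and let $h$ be the resulting filter. Then $\pi(a)=a$. So $\varphi(x,a)$ holds in $\bar N[h]$ for some $x$, where the predicate is interpreted as the ideal generated by $\pi(I)$. By the lemma, this ideal equals $I\cap\bar N[h]$. Since $\bar N[h]$ is a transitive subset of $H_{\kappa^+}$, $\varphi(x,a)$ holds in $(H_{\kappa^+},\in,I)$.

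(2)$\Rightarrow$(3): By (F5), $(\NS_\kappa)^G$ is the nonstationary ideal of $V[G]$.

Each of (2) and (3) implies (1) as in \cite{Bagaria}. It suffices to verify $\MA_\kappa$ for forcings in $H_{\kappa^+}$. For these, the existence of a filter meeting $\kappa$ many given dense sets is a $\Sigma_1$-statement that is true in the generic extension.
\end{proof}

\subsection{Baire category}

Call a subset $X$ of a space $K$ \emph{countably nowhere dense} if every countable subset of $X$ is nowhere dense in $K$. Such a set can be dense. An example is the set of points of $2^{\omega_1}$ with countable support.

\begin{theorem}\label{thm:baire}
$\MA_\kappa$ holds if and only if no nonempty compact Hausdorff c.c.c.\ space of $\pi$-weight at most $\kappa$ is a union of $\kappa$ many countably nowhere dense sets.
\end{theorem}
\begin{proof}
$\Rightarrow$: Let $K$ be such a space and let $X_\gamma\subseteq K$ be countably nowhere dense for $\gamma<\kappa$. Let $\PP$ be a $\pi$-base of size at most $\kappa$ with $K\in\PP$, ordered by inclusion. This is a c.c.c.\ forcing. Let $I_\gamma$ consist of all $A\subseteq\PP$ for which some countable $Z\subseteq X_\gamma$ meets the closure of each member of $A$. This is a $\sigma$-ideal on $\PP$.

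If $Z\subseteq X_\gamma$ is countable, then $\{U\in\PP\mid\overline U\cap Z=\emptyset\}$ is dense in $\PP$, since $Z$ is nowhere dense and $K$ is regular. So the canonical name for the generic filter is $I_\gamma$-positive. Identifying $\PP$ with a subset of $\kappa$, Theorem \ref{thm:classes} gives a filter $g$ with $g\notin I_\gamma$ for all $\gamma<\kappa$. By compactness, there is a point $z\in\bigcap_{U\in g}\overline U$. If $z\in X_\gamma$, then $Z=\{z\}$ would witness $g\in I_\gamma$. So $z$ lies in no $X_\gamma$.

$\Leftarrow$: Nowhere dense sets are countably nowhere dense. If $\PP$ is a c.c.c.\ forcing of size at most $\kappa$, then the Stone space of its Boolean completion is c.c.c.\ and has $\pi$-weight at most $\kappa$. So this space is not covered by $\kappa$ many nowhere dense sets, and $\FA_{\PP,\kappa}$ follows as usual.
\end{proof}

\section{Specific classes of forcings}\label{sec:specific}

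\subsection{Classes of forcings}

\subsubsection{$\sigma$-centred forcings}

We show that Theorem \ref{thm:local} fails at $\pp$, even for countably many names. The example resembles the one for Hechler forcing in \cite[Section 5.2.3]{ST}.

\begin{theorem}\label{thm:optimal}
$\pp$ is the least regular uncountable $\kappa$ with the following property. There are a $\sigma$-centred forcing and rank $1$ names $\langle\tau_n\mid n\in\omega\rangle$ for stationary subsets of $\kappa$ such that for every filter $g$, some $\tau_n^g$ is nonstationary.
\end{theorem}
\begin{proof}
No $\kappa<\pp$ has this property, by Theorem \ref{thm:local}. Malliaris and Shelah \cite{MS} proved that $\pp=\mathfrak t$. So there is a $\subseteq^*$-decreasing sequence $\langle a_\alpha\mid\alpha<\pp\rangle$ of infinite subsets of $\omega$ without an infinite pseudo-intersection.

Let $\PP$ consist of all pairs $(s,F)$ of finite sets $s\subseteq\omega$ and $F\subseteq\pp$. Let $(s',F')\leq(s,F)$ if $s\subseteq s'$, $F\subseteq F'$ and $s'\setminus s\subseteq a_\alpha$ for all $\alpha\in F$. The conditions with a fixed first coordinate form a directed set, so $\PP$ is $\sigma$-centred. Let
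\begin{align*}
\tau_0&=\{(\check\alpha,(s,F))\mid\alpha\in F\},\\
\tau_n&=\{(\check\alpha,(s,F))\mid\alpha<\pp,\ |s|\geq n\}\qquad\text{for }n\geq1.
\end{align*}
Each of these names is forced to equal $\check\pp$.

Suppose that $g$ is a filter and every $\tau_n^g$ is unbounded. Then $y=\bigcup\{s\mid(s,F)\in g\}$ is infinite. If $(s,F)\in g$ and $\alpha\in F$, then $y\setminus s\subseteq a_\alpha$. So $y\subseteq^*a_\alpha$ holds for unboundedly many $\alpha<\pp$, and hence for all of them. This is a contradiction.
\end{proof}

The forcing in this proof is a countable union of filters. By Lemmas \ref{lem:thin} and \ref{lem:finite}, any \emph{finitely} many of its names for stationary sets are interpreted as stationary by one of these filters.

\subsubsection{c.c.c.\ forcings}

The principle $\statN_{\PP,\kappa}$ from \cite{ST} says that every rank $1$ name for a stationary subset of $\kappa$ is interpreted as a stationary set by some filter. Its $1$-bounded version $\statBN^1_{\PP,\kappa}$ only considers names of the form $\{(\check\alpha,p_\alpha)\mid\alpha\in S\}$ with $S\subseteq\kappa$. The last question in \cite{ST} is whether $\statBN^1_{\ccc,\omega_1}$ implies $\MA_{\omega_1}$.

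We use a theorem of Todor\v{c}evi\'c and Veli\v{c}kovi\'c \cite{TV}: $\MA_{\omega_1}$ holds if every uncountable subset of a c.c.c.\ forcing has an uncountable centred subset.

\begin{proposition}\label{prop:bounded}
$\statBN^1_{\ccc,\omega_1}\Longleftrightarrow\MA_{\omega_1}\Longleftrightarrow\MA^{++}_{\omega_1}$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:classes}, it remains to derive $\MA_{\omega_1}$ from $\statBN^1_{\ccc,\omega_1}$. Let $\langle p_\alpha\mid\alpha<\omega_1\rangle$ be distinct conditions in a c.c.c.\ forcing $\PP$. Work in its Boolean completion $\BB$ and let $\tau=\{(\check\alpha,p_\alpha)\mid\alpha<\omega_1\}$.

If $1$ forced $\tau$ to be nonstationary, then by the c.c.c.\ it would force $\tau$ to avoid a fixed ground model club $C$. But $p_\alpha\Vdash\check\alpha\in\tau$ for $\alpha\in C$. So some $q\neq0$ forces that $\tau$ is stationary. Apply $\statBN^1_{\BB_q,\omega_1}$ to $\{(\check\alpha,p_\alpha\wedge q)\mid p_\alpha\wedge q\neq0\}$. The resulting filter shows that uncountably many $p_\alpha$ form a centred set in $\BB$, and hence in $\PP$.
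\end{proof}

\subsubsection{$\sigma$-closed forcings}

Theorem \ref{thm:absoluteness} has no analogue for proper forcing. This follows quickly from a result of Shelah \cite[Chapter XVII]{Shelah} (see also \cite{Velickovic}): given a supercompact cardinal, some set forcing extension satisfies $\PFA$ together with the following statement.
\begin{itemize}
\item[$(\dagger)$] There is a function $f\colon\omega_1\to\omega_1$ such that for every ordinal $\alpha$ and every bijection $e\colon\omega_1\to\alpha$, the set $A_e=\{\delta<\omega_1\mid f(\delta)<\otp(e[\delta])\}$ is nonstationary.
\end{itemize}
Measurable cardinals above the size of this forcing are preserved.

\begin{proposition}
If $(\dagger)$ holds and $\mu$ is measurable, then $\Sigma_1$-absoluteness of $(H_{\omega_2},\in,\NS_{\omega_1})$ fails for the $\sigma$-closed forcing $\mathrm{Col}(\omega_1,\mu)$. So relative to large cardinals, $\PFA$ does not imply this absoluteness.
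\end{proposition}
\begin{proof}
Let $S$ be the set of countable $X\subseteq\mu$ with $X\cap\omega_1\in\omega_1$ and $f(X\cap\omega_1)<\otp(X)$. The usual end-extension argument shows that $S$ is stationary. Namely, let $N\prec H_\theta$ be countable and contain a normal measure $U$ on $\mu$ and a given function $\mu^{<\omega}\to\mu$. If $\nu\in\bigcap(U\cap N)$, then $\{k(\nu)\mid k\in N,\ \dom(k)=\mu\}$ is an elementary submodel that contains $N$ and properly end-extends it below $\mu$. Repeating this step $f(N\cap\omega_1)+1$ times gives an element of $S$ closed under the given function.

$S$ remains stationary after the collapse, by properness. So in the extension, $A_e$ is stationary for any bijection $e\colon\omega_1\to\mu$. The existence of a bijection $e$ from $\omega_1$ to an ordinal with $A_e\notin\NS_{\omega_1}$ is $\Sigma_1$ in the parameters $f$ and $\omega_1$. It is false in $V$ by $(\dagger)$.
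\end{proof}

\subsection{Specific forcings}

\subsubsection{Random forcing}

It is asked in \cite[Section 5.2.2]{ST} whether $\FA_{\PP,\omega_1}$ implies $\statN_{\PP,\omega_1}$ for random forcing. For finitely many names, symmetry can replace the assumptions of Theorem \ref{thm:local}.

\begin{proposition}\label{prop:random}
Suppose that $\cof(\kappa)>\omega$ and $\PP$ is a c.c.c.\ forcing with a countable group $H$ of automorphisms all of whose orbits are predense. Then $\FA_{\PP,\kappa}$ implies $\FA^{+n}_{\PP,\kappa}$ for all $n\in\omega$. This applies to random forcing.
\end{proposition}
\begin{proof}
Let dense sets $D_\gamma$ for $\gamma<\kappa$ and names $\tau_0,\dots,\tau_{n-1}$ for stationary sets be given. By Lemma \ref{lem:small}, we can assume that all conditions in these names lie in a full set $Q$ of size at most $\kappa$. Take a filter $g$ that meets $\rho[D_\gamma]$ for all $\rho\in H$ and $\gamma<\kappa$, as well as the orbit of each $q\in Q$.

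Each filter $\rho[g]$ for $\rho\in H$ meets every $D_\gamma$, and these filters cover $Q$. Apply Lemmas \ref{lem:thin} and \ref{lem:finite} to $\C=\{\rho[g]\cap Q\mid\rho\in H\}$. We obtain some $\rho$ such that $\tau_j^{\rho[g]}$ is stationary for all $j<n$.

For random forcing, let $H$ consist of the maps that flip finitely many coordinates of $2^\omega$. By the zero-one law, the translates of a set of positive measure have conull union. So every orbit is predense.
\end{proof}

\subsubsection{Colouring a ladder graph}

The axioms $\ubFA_{\PP,\omega_1}$ and $\statFA_{\PP,\omega_1}$ state that for any dense sets $\langle D_\alpha\mid\alpha<\omega_1\rangle$, some filter meets $D_\alpha$ for unboundedly many, respectively stationarily many, $\alpha$. It is asked in \cite[Section 3.4]{ST} whether they can differ. We separate them with a graph of the kind introduced by Hajnal and M\'at\'e \cite{HM}.

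\begin{proposition}\label{prop:separation}
If $\diamondsuit^*$ holds, then there is a c.c.c.\ forcing $\PP$ such that $\ubFA_{\PP,\omega_1}$ holds and $\statFA_{\PP,\omega_1}$ fails.
\end{proposition}
\begin{proof}
Fix countable families $\mathcal A_\delta\subseteq\mathcal P(\delta)$ such that each $X\subseteq\omega_1$ satisfies $X\cap\delta\in\mathcal A_\delta$ for club many $\delta$. For limits $\delta<\omega_1$, choose a cofinal set $L_\delta\subseteq\delta$ of order type $\omega$ that meets each cofinal member of $\mathcal A_\delta$. For other $\delta$, let $L_\delta=\emptyset$. Let $\PP$ consist of the finite partial functions $p$ from $\omega_1$ to $\omega$ with $p(\alpha)\neq p(\delta)$ whenever $\alpha,\delta\in\dom(p)$ and $\alpha\in L_\delta$. Order $\PP$ by reverse inclusion.

Suppose that a filter $g$ meets the dense set $\{p\mid\alpha\in\dom(p)\}$ for stationarily many $\alpha$. Then $\bigcup g$ is constant on a stationary set $X$. Take a limit point $\delta\in X$ of $X$ with $X\cap\delta\in\mathcal A_\delta$. Then $L_\delta$ meets $X$, which is impossible since $g$ is a filter. So $\statFA_{\PP,\omega_1}$ fails.

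For the c.c.c.\ and $\ubFA_{\PP,\omega_1}$, it suffices to show that for any conditions $\langle p_\xi\mid\xi<\omega_1\rangle$, some filter contains $p_\xi$ for uncountably many $\xi$. We can assume that the $p_\xi$ are distinct. After thinning out, their domains form a $\Delta$-system, they agree on its root, and the remaining parts $a_\xi$ of the domains are nonempty and satisfy $\sup\bigcup_{\eta<\xi}a_\eta<\min(a_\xi)$.

For $\eta<\xi$, the union $p_\eta\cup p_\xi$ is a condition unless $L_\delta$ meets $a_\eta$ for some $\delta\in a_\xi$. For fixed $\xi$, this happens for only finitely many $\eta<\xi$, since proper initial segments of $L_\delta$ are finite. So we can recursively partition the indices into countably many sets on which the conditions are pairwise compatible. One of these sets is uncountable, and the finite unions of its conditions generate a filter.
\end{proof}

\section{Conclusion}

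For the class of c.c.c.\ forcings, all stationary name principles at $\omega_1$, from a single $1$-bounded name up to $\MA^{++}_{\omega_1}$, are equivalent to $\MA_{\omega_1}$. Every consequence of $\MA^{++}_{\omega_1}$ is therefore a consequence of $\MA_{\omega_1}$.

For individual forcings, the step from finitely to infinitely many names is less clear. Our proof uses $\pp>\omega_1$, and this does not follow from the forcing axiom for random forcing.

\begin{question}
For random forcing $\PP$, does $\FA_{\PP,\omega_1}$ imply $\FA^{+\omega}_{\PP,\omega_1}$?
\end{question}

The c.c.c.\ is used twice: to reduce to $\kappa$ many conditions, and to cover these by countably many centred sets. For forcings of size $\omega_1$, only the second use is an obstacle.

\begin{question}
Does $\PFA$ imply $\FA^{++}_{\PP,\omega_1}$ for every proper forcing $\PP$ of size $\omega_1$?
\end{question}

\begin{thebibliography}{99}

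\bibitem{AS} David Asper\'o and Ralf Schindler. Martin's Maximum$^{++}$ implies Woodin's axiom $(*)$. \emph{Annals of Mathematics}, 193(3):793--835, 2021.

\bibitem{Bagaria} Joan Bagaria. A characterization of Martin's axiom in terms of absoluteness. \emph{The Journal of Symbolic Logic}, 62(2):366--372, 1997.

\bibitem{Baumgartner} James E. Baumgartner. Applications of the proper forcing axiom. In \emph{Handbook of Set-Theoretic Topology}, pages 913--959. North-Holland, 1984.

\bibitem{Beaudoin} Robert E. Beaudoin. The proper forcing axiom and stationary set reflection. \emph{Pacific Journal of Mathematics}, 149(1):13--24, 1991.

\bibitem{Bell} Murray G. Bell. On the combinatorial principle $P(\mathfrak c)$. \emph{Fundamenta Mathematicae}, 114:149--157, 1981.

\bibitem{Blass} Andreas Blass. Combinatorial cardinal characteristics of the continuum. In \emph{Handbook of Set Theory}, pages 395--489. Springer, 2010.

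\bibitem{HM} Andr\'as Hajnal and Attila M\'at\'e. Set mappings, partitions, and chromatic numbers. In \emph{Logic Colloquium '73}, pages 347--379. North-Holland, 1975.

\bibitem{Jech} Thomas Jech. \emph{Set Theory}. Third millennium edition. Springer, 2003.

\bibitem{Larson} Paul Larson. Martin's Maximum and the $\mathbb P_{\max}$ axiom $(*)$. \emph{Annals of Pure and Applied Logic}, 106:135--149, 2000.

\bibitem{MS} Maryanthe Malliaris and Saharon Shelah. Cofinality spectrum theorems in model theory, set theory, and general topology. \emph{Journal of the American Mathematical Society}, 29(1):237--297, 2016.

\bibitem{ST} Philipp Schlicht and Christopher Turner. Forcing axioms via ground model interpretations. arXiv:2110.11781, 2021. Published under the names C.~Henney-Turner and P.~Schlicht in \emph{Annals of Pure and Applied Logic}, 174, 2023. Section numbers refer to the arXiv version.

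\bibitem{Shelah} Saharon Shelah. \emph{Proper and Improper Forcing}. Second edition. Springer, 1998.

\bibitem{SV} Jonathan Stavi and Jouko V\"a\"an\"anen. Reflection principles for the continuum. In \emph{Logic and Algebra}, Contemporary Mathematics 302, pages 59--84. American Mathematical Society, 2002.

\bibitem{Taylor1} Alan D. Taylor. Regularity properties of ideals and ultrafilters. \emph{Annals of Mathematical Logic}, 16:33--55, 1979.

\bibitem{Taylor2} Alan D. Taylor. On saturated sets of ideals and Ulam's problem. \emph{Fundamenta Mathematicae}, 109:37--53, 1980.

\bibitem{TV} Stevo Todor\v{c}evi\'c and Boban Veli\v{c}kovi\'c. Martin's axiom and partitions. \emph{Compositio Mathematica}, 63(3):391--408, 1987.

\bibitem{Velickovic} Boban Veli\v{c}kovi\'c. PFA and precipitousness of the nonstationary ideal. arXiv:1504.05326, 2015.

\end{thebibliography}

\end{document}
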